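\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PRM}{\mathrm{PRM}}

\title{The Exact Scope of the Posterior Decomposition\\ for Generalized Indian Buffet Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
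James showed that, under a completely random prior, the posterior of a generalized Indian buffet process splits into independent jumps at the observed dishes and an independent unobserved remainder. For every score distribution we find all the priors for which this is true, and we give their posterior and marginal distributions. They are Cox processes, independently marked point processes, and combinations of the two. Independence at a single sample size, on the event that a single dish has been seen, already forces this form.

We then show that very little of the prediction rule determines the type of the prior. Take Bernoulli, Poisson or negative binomial scores and iid labels. If the expected number of new dishes, or the probability of a new dish, depends only on the sample size and the number of dishes seen, then the prior is mixed Poisson or mixed binomial. If it depends only on the sample size, the prior is Poisson. A set $\MM$ of sample sizes suffices for these conclusions if and only if $\sum_{M\in\MM}1/M=\infty$. No moment conditions are imposed. We close by classifying the product-form feature probability functions proposed by Battiston, Favaro, Roy and Teh.
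\end{abstract}

\section{Introduction}

Our aim is to determine how far the posterior theory of generalized Indian buffet processes (IBP) extends. In these models each customer gives a score to each of a countable collection of dishes, most scores are zero, and the law of a score is governed by an unobserved weight attached to the dish. James \cite[Theorem 2.1]{James} proved that if the weights and labels of the dishes form a Poisson random measure, then after $M$ customers:
\begin{itemize}
\item the weights of the observed dishes and the configuration of unobserved dishes are all independent, with explicit laws;
\item the law of the unobserved dishes does not involve the data;
\item the marginal law of the data is a product over dishes.
\end{itemize}
These properties are what make the models easy to sample. We take them up in turn, extend them beyond Poisson priors, and prove converses.

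\subsection{Earlier work}

The IBP is due to Griffiths and Ghahramani \cite{GG}, and its description by random measures to Thibaux and Jordan \cite{TJ}. General scores under Poisson priors are treated in \cite{James} and by Broderick, Wilson and Jordan \cite{BWJ}. Posterior formulas have since been found for scaled processes \cite{CFMB,BF}, product-form models \cite{GCR} and hierarchical models \cite{JLP}. Camerlenghi and Favaro \cite{CF} raised the problem of characterizing priors by their predictions, and obtained such results among scaled processes.

The closest work is that of Beraha, Camerlenghi and Ghilotti \cite{BCG}. For Bernoulli scores and any simple point process prior with $\sigma$-finite factorial moment measures, they express the posterior through Palm distributions, and they develop Cox and determinantal examples. Their Theorem 4 characterizes the Poisson, and the mixed Poisson or mixed binomial, priors. Its hypothesis is that the \emph{whole law} of the process of new dishes depends only on the sample size, respectively only on the sample size and the number of dishes seen. We shall need only a first moment or a single probability, at a thin set of sample sizes, and the scores need not be Bernoulli.

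Battiston, Favaro, Roy and Teh \cite{BFRT} classified the feature probability functions of the form $V_{M,k}\prod_\ell W_{m_\ell}U_{M-m_\ell}$. In their concluding section they propose the larger class $V_{M,k}\prod_\ell W_{M,m_\ell}$ as a problem.

\subsection{The model with an arbitrary prior}

Let $S$, $\Omega$ and $\mathcal A$ be standard Borel spaces of weights, labels and scores, with a distinguished score $0\in\mathcal A$. Vector-valued weights and scores are therefore included. Let $G_A(da|s)$ be a probability kernel and put
\[
\pi(s)=G_A(\mathcal A\setminus\{0\}\,|\,s),\qquad q=1-\pi .
\]
We also regard these as functions of $x=(s,\omega)\in E=S\times\Omega$. The prior is the law of a point process $N=\sum_k\delta_{(\tau_k,\tilde\omega_k)}$ on $E$, and multiple points are allowed. We write $N(f)=\int f\,dN$, and $\PRM(\nu)$ for the Poisson random measure with mean $\nu$. Given $N$, the scores $A_{i,k}$ are independent with laws $G_A(\cdot|\tau_k)$. Throughout we assume only that
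\begin{equation}\label{standing}
0<\pi<1,\qquad N(\pi)<\infty\ \text{a.s.},\qquad \PP(N\neq0)>0 .
\end{equation}

After $M\geq1$ customers, $K=K_M$ atoms have a nonzero column $(A_{1,k},\dots,A_{M,k})$. List them in uniformly random order as $X_\ell=(J_\ell,\omega_\ell)$, with columns $\ba_\ell$. The data are $\bZ_M=((\ba_\ell,\omega_\ell))_{\ell\le K}$, and the remainder $N_M$ is defined by
\begin{equation}\label{split}
N=N_M+\sum_{\ell=1}^K\delta_{(J_\ell,\omega_\ell)} .
\end{equation}

\begin{rem}
When labels are distinct, $\bZ_M$ is a random ordering of the information in the usual processes $Z_i=\sum_kA_{i,k}\delta_{\tilde\omega_k}$, $i\le M$. As in \cite{James}, a score can always vanish and $K$ is finite; the latter is equivalent to $N(\pi)<\infty$. Atoms with $\pi=0$ are never observed. Under a Poisson prior they form an independent piece, so nothing in \cite{James} is lost by omitting them.
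\end{rem}

\subsection{Outline}

\begin{itemize}
\item Theorem \ref{posterior} extends the theorem of James to a class of \emph{directed} priors. Theorem \ref{converse} shows, for every $G_A$, that no other prior has such a posterior.
\item Theorem \ref{predictive} and Corollary \ref{poisson} characterize priors by the mean number of new dishes, or by the probability of a new dish. Proposition \ref{sharp} shows that the conditions on sample sizes and on scores are sharp.
\item Proposition \ref{product} solves the problem from \cite{BFRT}.
\end{itemize}
We use standard facts on disintegration, generating functionals and the Mecke formula, for which see \cite{Kallenberg}.

\section{A latent feature calculus for arbitrary priors}

\subsection{Basic operations}

Let $\cN$ be the standard Borel space of integer-valued measures $n$ on $E$ with $n(\pi)<\infty$. Write $\prod_n f$ for the product of $f$ over the points of $n$, with multiplicity, and put
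\[
T(n)=\prod\nolimits_n q\in(0,1].
\]
The reduced Campbell measures of $N$ are defined, for $F\ge0$ on $E^k\times\cN$, by
\[
\int F\,dC_k=\EE\sum^{\neq}_{x_1,\dots,x_k\in N}F\Big(x_1,\dots,x_k,\,N-\sum_{\ell}\delta_{x_\ell}\Big).
\]
The sum is over ordered selections without replacement, and $C_0$ is the law of $N$. The measure $C_k$ is symmetric in $\bx=(x_1,\dots,x_k)$, and
\begin{equation}\label{iterate}
\int\sum_{x'\in n}F(\bx,x',n-\delta_{x'})\,C_k(d\bx,dn)=\int F\,dC_{k+1}.
\end{equation}
If $u,v\geq0$, $u+v\le1$ and $n(1-v)<\infty$, then
\begin{equation}\label{expand}
\prod\nolimits_n(u+v)=\sum_{k\ge0}\frac1{k!}\sum^{\neq}_{x_1,\dots,x_k\in n}u(x_1)\cdots u(x_k)\prod\nolimits_{n-\sum_\ell\delta_{x_\ell}}v .
\end{equation}
To see this, colour the points independently with probabilities $u$, $v$, $1-u-v$. Almost surely all but finitely many get the second colour, so both sides are the probability that the third is absent.

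\subsection{The joint law of data and parameter}

Let $G_M(\cdot|s)$ be the restriction of $G_A(\cdot|s)^{\otimes M}$ to nonzero columns. Given $N$, a specified ordered selection of $k$ atoms is the observed list when three things happen: their columns are nonzero, all other columns vanish, and the right one of $k!$ orders is drawn. Summing over selections shows that on $\{K_M=k\}$ the law of $((X_\ell),(\ba_\ell),N_M)$ is
\begin{equation}\label{joint}
\frac1{k!}\,T(n)^M\,C_k(d\bx,dn)\prod_{\ell=1}^kG_M(d\ba_\ell|s_\ell).
\end{equation}
For Bernoulli scores, disintegrating \eqref{joint} gives the formulas in \cite[Theorems 1 and 2]{BCG}.

For $z\geq1$ define measures $j_{z,k}$ on $E^k$ and numbers $v_k(z)$ by
\begin{equation}\label{jdef}
j_{z,k}(f)=\int f(\bx)\,T(n)^z\,C_k(d\bx,dn),\qquad v_k(z)=j_{z,k}(\pi^{\otimes k}).
\end{equation}
By \eqref{joint},
\begin{equation}\label{bound}
v_k(z)\le v_k(1)=k!\,\PP(K_1=k)\le k! .
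\end{equation}
This bound is the reason that no moment assumptions will be needed. Since $T>0$, we have $v_k(z)>0$ exactly when $\PP(N(E)\ge k)>0$.

\subsection{Directed priors and their posterior distribution}

Let $Y$ be a standard Borel space, whose elements we call tags. Let $\rho(dx|y)$ be a kernel from $Y$ to $E$, and write $\rho f(y)=\int f(x)\rho(dx|y)$. We require $0<\rho\pi<\infty$, and that $Y=Y_1\cup Y_\infty$, where $\rho(E|y)=1$ on $Y_1$ and $\rho(E|y)=\infty$ on $Y_\infty$.

Call a measure $b$ on $Y$ admissible if $b(\rho\pi)<\infty$ and $b$ is integer valued on $Y_1$. For such $b$, let $\cP_{\rho,b}$ be the law of the sum of the following independent pieces: a Poisson random measure with mean $\int_{Y_\infty}\rho(\cdot|y)b(dy)$, and one point with law $\rho(\cdot|y)$ for each point $y$ of $b$ in $Y_1$.

\begin{defin}\label{directed}
$N$ is \emph{directed} by $(\rho,B)$, where $B$ is any admissible random measure, if its law is $\EE\,\cP_{\rho,B}$. The kernel $\rho$ is \emph{visible} if there is a measurable map $r:\mathcal A\times\Omega\to Y$ such that, for every $y$,
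\[
r(a,\omega)=y\quad\text{for $\rho(ds,d\omega|y)G_A(da|s)$-almost all $(s,\omega,a)$ with $a\neq0$.}
\]
\end{defin}

Visibility means that the tag of a dish can be read from its label and any one nonzero score. The main example is a \emph{label kernel}, for which $Y\subset\Omega$ and $\rho(ds,d\omega|y)=\rho(ds|y)\delta_y(d\omega)$. Then $N$ is a Cox process with random base measure $B$ over $Y_\infty$, and an independent marking of the point process $B$ over $Y_1$.

The two updating operations in \cite[Section 2.1]{James} have the following analogues. The generating functional of $\cP_{\rho,b}$ is
\[
\int\prod\nolimits_n(1-u)\,\cP_{\rho,b}(dn)=L_b(\rho u),\qquad
L_b(w)=\exp\Big(-\int_{Y_\infty}w\,db\Big)\prod\nolimits_{b|_{Y_1}}(1-w).
\]
Put $\phi_M=\rho(1-q^M)$. Let $\rho_M=q^M\rho$ on $Y_\infty$ and $\rho_M=q^M\rho/(1-\phi_M)$ on $Y_1$. Then $L_b(\phi_M+\rho(q^Mu))=L_b(\phi_M)L_b(\rho_Mu)$, which is the change of measure
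\begin{equation}\label{tilt}
T(n)^M\,\cP_{\rho,b}(dn)=L_b(\phi_M)\,\cP_{\rho_M,b}(dn).
\end{equation}
Next put $b^y=b-\ind_{Y_1}(y)\delta_y$. The Mecke formula over $Y_\infty$ and independence over $Y_1$ give
\begin{equation}\label{pick}
\int\sum_{x\in n}F(x,n-\delta_x)\,\cP_{\rho,b}(dn)=\int F(x,n)\,\cP_{\rho,b^y}(dn)\,\rho(dx|y)\,b(dy).
\end{equation}
Define measures $\Gamma_k(d\by,db)$ by
\[
\int F\,d\Gamma_k=\EE\int B(dy_1)B^{y_1}(dy_2)\cdots B^{y_1\cdots y_{k-1}}(dy_k)\,F(\by,B^{y_1\cdots y_k}).
\]
Apply \eqref{pick} $k$ times and then \eqref{tilt}. For a directed prior this shows that \eqref{joint} is the integral over $(\by,b)$ of
\begin{equation}\label{joint2}
\frac1{k!}\,L_b(\phi_M)\Gamma_k(d\by,db)\;\cP_{\rho_M,b}(dn)\prod_{\ell=1}^k\rho(dx_\ell|y_\ell)G_M(d\ba_\ell|s_\ell).
\end{equation}
In particular $L_b(\phi_M)\Gamma_k$ integrates the positive function $\prod_\ell\phi_M(y_\ell)$. We may therefore disintegrate, with probability kernels $Q_{M,k}$ and $\Pi_M$:
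\begin{align*}
L_b(\phi_M)\Gamma_k(d\by,db)&=V_{M,k}(d\by)\,Q_{M,k}(db|\by),\\
\rho(ds,d\omega|y)\,G_M(d\ba|s)&=W_M(d\ba,d\omega|y)\,\Pi_M(ds|\ba,\omega,y).
\end{align*}
If $\rho$ is visible, then $y_\ell$ is a function of the data, obtained by applying $r$ to the first nonzero entry of $\ba_\ell$ and to $\omega_\ell$. Substitution in \eqref{joint2} now proves the following.

\begin{thm}\label{posterior}
Let $N$ be directed by $(\rho,B)$ with $\rho$ visible, and let $\by$ be the tags of the observed dishes.
\begin{enumerate}
\item[(i)] Given $\bZ_M$, the terms $J_1,\dots,J_K,N_M$ in \eqref{split} are independent, and $J_\ell$ has law $\Pi_M(\cdot|\ba_\ell,\omega_\ell,y_\ell)$, whatever the law of $B$.
\item[(ii)] Given $\bZ_M$, the remainder $N_M$ is directed by $(\rho_M,B_M)$, where $B_M$ has law $Q_{M,K}(\cdot|\by)$.
\item[(iii)] On $\{K=k\}$ the law of $\bZ_M$ is $\frac1{k!}\int V_{M,k}(d\by)\prod_{\ell=1}^kW_M(d\ba_\ell,d\omega_\ell|y_\ell)$.
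\end{enumerate}
\end{thm}

\begin{rem}
For a label kernel and scores with densities $g(a|s)$, the law in (i) is proportional to $\rho(ds|\omega_\ell)\prod_{i\le M}g(a_{i,\ell}|s)$, as in \cite{James}. To recover the rest of \cite[Theorem 2.1]{James}, where the base measure is $B_0$, take $B=B_0$ on the labels of infinite activity. On the labels of finite activity $c(\omega)$, normalize $\rho$ and take $B\sim\PRM(cB_0)$. Then $B_M$ is $B_0$ on $Y_\infty$ and $\PRM((1-\phi_M)cB_0)$ on $Y_1$. Thus $N_M$ is Poisson, with the prior mean measure multiplied by $q^M$.
\end{rem}

\subsection{No other prior has this posterior}

The next lemma is a fibred form of the classical characterizations of mixed Poisson, mixed binomial and Cox processes by invariance of Palm or Papangelou kernels. These are due to Papangelou and Kallenberg; see \cite{Kallenberg}. We need finite and infinite fibres together, so we give a proof.

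\begin{lem}\label{factor}
Let $\chi:E\to Y$ be measurable, and let $\rho$ be a kernel as above with $\rho(\{\chi\neq y\}|y)=0$ for all $y$. Suppose that
\[
C_1(dx,dn)=\int_Y\rho(dx|y)\,C'(dy,dn)
\]
for some measure $C'$. Then $N$ is directed by $(\rho,B)$ for some $B$.
\end{lem}

\begin{proof}
Rescaling $\rho$, $C'$ and $B$, we may assume $\rho\pi=1$ on $Y_\infty$. Functions on $Y$ are regarded as functions on $E$ through $\chi$. By the hypothesis, \eqref{iterate} and symmetry, for $f_\ell\geq0$ and $0\le v\le1$,
\begin{equation}\label{replace}
\int f_1(x_1)\cdots f_k(x_k)\prod\nolimits_nv\;C_k(d\bx,dn)\quad\text{depends on each $f_\ell$ only through $\rho f_\ell$.}
\end{equation}

\emph{Step 1: invariance of the generating functional.} Let $\mathcal U$ be the set of measurable $u:E\to[0,1]$ such that $\rho u\le c\,\rho\pi$ for some constant $c$. For such $u$,
\[
\EE[T(N)N(u)]=j_{1,1}(qu)\le c\,j_{1,1}(\pi)<\infty,
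\]
so $N(u)<\infty$ a.s. Let $u,u'\in\mathcal U$ satisfy $\rho u=\rho u'$, and put $\bar u=\max(u,u')$. Apply \eqref{expand} to $1-u=(\bar u-u)+(1-\bar u)$, and likewise to $1-u'$. Since $\rho(\bar u-u)=\rho(\bar u-u')$, \eqref{replace} gives
\begin{equation}\label{invariance}
\EE\prod\nolimits_N(1-u)=\EE\prod\nolimits_N(1-u').
\end{equation}

\emph{Step 2: construction of $B$.} On $Y_1$ let $B$ be the image of $N$ under $\chi$. Then $\int_{Y_1}\rho\pi\,dB<\infty$ a.s., because $\ind_{Y_1}\rho\pi\in\mathcal U$.

For $y\in Y_\infty$ and $i\geq1$, the number $\rho(q\ind_{\{1/d<\pi\le4^{-i}\}})(y)$ is finite and tends to infinity with $d$. Let $d_i(y)$ be the least integer $d$ for which it is at least $4^i$, and let $m_i(y)$ be its value there. Put $h_i=\ind_{\{1/d_i<\pi\le4^{-i}\}}/m_i$ over $Y_\infty$, and $h_i=0$ over $Y_1$. Thus
\[
0\le h_i\le4^{-i},\qquad \rho(qh_i)=\ind_{Y_\infty}.
\]
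Define measures on $Y_\infty$ by $B^{(i)}(w)=N(h_iw)$ and $\beta(w)=j_{1,1}(\pi w)$. The mass of $\beta$ is at most one, and \eqref{replace} gives
\begin{equation}\label{mean}
\EE[T(N)B^{(i)}(w)]=j_{1,1}(qh_iw)=\beta(w).
\end{equation}
For $0\le w\le1$ on $Y_\infty$ and $f=(h_i-h_{i+1})w$,
\[
\EE[T(N)N(f)^2]=j_{1,2}(qf\otimes qf)+j_{1,1}(qf^2).
\]
The first term expands into four terms. By \eqref{replace} each equals $j_{1,2}(\pi w\otimes\pi w)\le2$ up to sign, and they cancel. The second term is at most $4^{-i}j_{1,1}(qh_i+qh_{i+1})\le2\cdot4^{-i}$. Hence, for each bounded measurable $w$, the sequence $B^{(i)}(w)$ converges a.s.\ and in $L^1(T(N)\,d\PP)$.

Identify $Y_\infty$ with a Borel subset of $[0,1]$. Taking $w$ in a countable dense subset of $C[0,1]$ that contains $1$, we see that $B^{(i)}$ converges weakly a.s.\ to a finite random measure $B$ on $[0,1]$. Equation \eqref{mean} holds for $B$ and continuous $w$, hence for all Borel $w\geq0$. In particular $B$ is carried by $Y_\infty$. Approximating in $L^1(\beta)$ by continuous functions, we find that $\lim_iB^{(i)}(w)=B(w)$ a.s.\ for each bounded measurable $w$. This defines $B$ on $Y_\infty$, and $B$ is admissible.

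\emph{Step 3: identification of the law.} Let $u\in\mathcal U$ and $w=\rho u$, a bounded function. For large $i$ the function $u_i=w(\ind_{Y_1}+qh_i)$ lies in $\mathcal U$, and $\rho u_i=w$. Over $Y_\infty$ we have $u_i\to0$ uniformly, and the sum of $u_i$ over the points of $N$ there lies between $(1-4^{-i})B^{(i)}(w)$ and $B^{(i)}(w)$. Therefore $\prod_N(1-u_i)\to L_B(w)$ a.s. By \eqref{invariance} and bounded convergence,
\[
\EE\prod\nolimits_N(1-u)=\EE L_B(\rho u).
\]
Every measurable $u:E\to[0,1]$ is the increasing limit of the functions $\min(u,c\pi)\in\mathcal U$, so this determines the law of $N$.
\end{proof}

\begin{thm}\label{converse}
For every score kernel and every prior satisfying \eqref{standing}, the following are equivalent.
\begin{enumerate}
\item[(a)] For some $M\geq1$, on the event $\{K_M=1\}$, the jump $J_1$ and the remainder $N_M$ are independent given $\bZ_M$.
\item[(b)] For every $M\geq1$, the terms $J_1,\dots,J_K,N_M$ are independent given $\bZ_M$.
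\item[(c)] $N$ is directed by some $(\rho,B)$ with $\rho$ visible.
\end{enumerate}
If the laws $G_A(\cdot|s)$, $s\in S$, have the same null sets, then $\rho$ in (c) can be taken to be a label kernel.
\end{thm}

\begin{proof}
Theorem \ref{posterior} shows that (c) implies (b), and (b) implies (a). Assume (a). Let $Y$ be the standard Borel space of probability measures on $\cN$. By \eqref{bound} there is a measurable $\chi:E\to Y$ with
\begin{equation}\label{palm}
T(n)^MC_1(dx,dn)=j_{M,1}(dx)\,\chi(x)(dn).
\end{equation}
By \eqref{joint}, on $\{K_M=1\}$ the law of $N_M$ given $(X_1,\ba_1)$ is $\chi(X_1)$. By (a) this is a.s.\ a measurable function of $(\ba_1,\omega_1)$. Consider the columns $(a,0,\dots,0)$, which have weight $q(s)^{M-1}G_A(da|s)$. Since $q>0$, we obtain a measurable $r$ such that
\begin{equation}\label{read}
\chi(s,\omega)=r(a,\omega)\quad\text{for $j_{M,1}(ds,d\omega)G_A(da|s)$-almost all $(s,\omega,a)$ with $a\ne0$.}
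\end{equation}

Disintegrate the finite nonzero measure $\pi j_{M,1}$ along $\chi$, as $\int\kappa(dx|y)\beta_0(dy)$. Discard a $\beta_0$-null subset of $Y$, redefining $\chi$ and $r$ where they take values in it. We may then assume, for every $y$, that $\kappa(\cdot|y)$ is carried by $\{\chi=y\}$ and that \eqref{read} holds with $\kappa(\cdot|y)$ in place of $j_{M,1}$. Let $\rho(dx|y)$ be $\kappa(dx|y)/\pi(x)$, normalized when its mass is finite. This kernel is visible. By \eqref{palm},
\[
C_1(dx,dn)=\int_Y\frac{\kappa(dx|y)}{\pi(x)}\;T(n)^{-M}y(dn)\,\beta_0(dy),
\]
so Lemma \ref{factor} gives (c).

If the score laws have the same null sets, we may replace $G_A(da|s)$ in \eqref{read} by a fixed $G_A(da|s_0)$. By Fubini's theorem there is then an $a_0$ with $\chi(s,\omega)=r(a_0,\omega)$ for $j_{M,1}$-almost all $(s,\omega)$. So the last factor in \eqref{palm} depends only on $\omega$. The same argument, disintegrating along $(s,\omega)\mapsto\omega$, produces a label kernel.
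\end{proof}

\begin{rem}
Tags finer than labels are needed in general. If a nonzero score reveals the weight, then every prior satisfies (a), and (c) holds with $Y=E$ and $\rho(\cdot|y)=\delta_y$. Note also that (a) allows $N_M$ to depend on the data. This distinguishes it from the splitting characterization of the Poisson process \cite{Nehring}, where the retained and deleted points are fully independent.
\end{rem}

\section{What the new dishes say about the prior}

\subsection{Mixed priors and their sequential scheme}

Call $N$ \emph{mixed} if it is directed with $Y$ a single point. The kernel is then one measure $\nu$ on $E$, and there are two cases.
\begin{itemize}
\item Mixed Poisson: $\nu(E)=\infty$, and $N$ is $\PRM(\gamma\nu)$ given a random $\gamma\ge0$. Put $\psi(t)=\EE e^{-\gamma t}$.
\item Mixed binomial: $\nu(E)=1$, and $N$ consists of a random number $H$ of iid points with law $\nu$. Put $\psi(t)=\EE(1-t)^H$.
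\end{itemize}
In both cases $\EE\prod_N(1-u)=\psi(\nu(u))$, and $\psi$ is positive and analytic on $(0,\nu(E))$. With $\phi_M=\nu(1-q^M)$, \eqref{tilt} and \eqref{pick} give
\begin{equation}\label{mixedj}
j_{M,k}=V_{M,k}\,\nu^{\otimes k},\qquad V_{M,k}=(-1)^k\psi^{(k)}(\phi_M).
\end{equation}

For measurable $D\subset(\mathcal A\setminus\{0\})\times\Omega$, let $U_M(D)$ be the number of atoms of $N_M$ whose score from customer $M+1$ and label form a pair in $D$. The total number of new dishes is $U_M=K_{M+1}-K_M$. Put
\[
h_D(s,\omega)=\int\ind_D(a,\omega)\,G_A(da|s)\le\pi(s).
\]
Given $N_M$ and the observed atoms and columns, $U_M(D)$ has mean $N_M(h_D)$, and $U_M=0$ with probability $T(N_M)$. For a mixed prior, \eqref{iterate}, \eqref{joint} and \eqref{mixedj} therefore give
\begin{equation}\label{rule}
\EE[U_M(D)|\bZ_M]=\nu(q^Mh_D)\frac{V_{M,K+1}}{V_{M,K}},\qquad
\PP(U_M=0|\bZ_M)=\frac{V_{M+1,K}}{V_{M,K}}.
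\end{equation}

\subsection{The characterization}

Fix a set $\MM$ of positive integers. For an arbitrary prior, consider the following postulates.
\begin{enumerate}
\item[(E)] For $M\in\MM$, $\EE[U_M|\bZ_M]$ is a.s.\ a function of $M$ and $K_M$.
\item[(P)] For $M\in\MM$, $\PP(U_M=0|\bZ_M)$ is a.s.\ a function of $M$ and $K_M$.
\item[(E$^*$)] For $M\in\MM$ and each $D$, $\EE[U_M(D)|\bZ_M]$ is a.s.\ a function of $M$ and $K_M$.
\end{enumerate}

Call $G_A$ \emph{identifying} if a measure on $S$ that integrates $\pi$ is determined by its integrals of the functions $q^iG_A(D'|\cdot)$, where $i\ge0$ and $D'\subset\mathcal A\setminus\{0\}$. This holds whenever $\pi$ is injective. Indeed, a finite measure on $(0,1)$ is determined by its moments, and an injective Borel map has a Borel inverse on its Borel range.

Say that the labels are \emph{independent marks} if, given the weights, they are independent and the law of $\tilde\omega_k$ is a fixed function of $\tau_k$. This includes iid labels independent of the weights.

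\begin{thm}\label{predictive}
Suppose that $\sum_{M\in\MM}1/M=\infty$.
\begin{enumerate}
\item[(i)] If $G_A$ is identifying, then (E$^*$) holds if and only if $N$ is mixed.
\item[(ii)] For every $G_A$, each of (E) and (P) implies that $\sum_k\delta_{\pi(\tau_k)}$ is a mixed Poisson or mixed binomial process.
\item[(iii)] If $\pi$ is injective and the labels are independent marks, then each of (E) and (P) holds if and only if $N$ is mixed.
\end{enumerate}
\end{thm}

There are two obstacles. First, $M$ customers may reveal only finitely many moments of an observed weight. Second, a mean is only one functional of the remainder. We remove the first by analytic continuation in the sample size, and the second by passing from $k$ observed dishes to $k+1$.

\begin{proof}
Mixed priors satisfy all three postulates by \eqref{rule}. We first prove the converse in (i).

Let $\mathcal F_k$ be the set of functions $f=\bigotimes_{\ell\le k}q^{i_\ell}h_{D_\ell}$ on $E^k$, with $i_\ell\geq0$. These are bounded by $\pi^{\otimes k}$, which is one of them. They determine every measure on $E^k$ that integrates $\pi^{\otimes k}$. For $k=1$ this follows from the identifying property by taking product sets $D$, and in general by treating one coordinate at a time.

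Given $f\in\mathcal F_k$ and $M>\max_\ell i_\ell$, let $F$ be the following event: $K_M=k$, and for each $\ell$ the first nonzero entry of $\ba_\ell$ is in row $i_\ell+1$ and forms with $\omega_\ell$ a pair in $D_\ell$. This event is determined by $\bZ_M$. By \eqref{joint} and \eqref{iterate},
\begin{equation}\label{events}
\begin{aligned}
k!\,\PP(F)&=j_{M,k}(f),\\
k!\,\EE[U_M(D);F]&=j_{M,k+1}(f\otimes q^Mh_D),\\
k!\,\PP(\{U_M=0\}\cap F)&=j_{M+1,k}(f).
\end{aligned}
\end{equation}

\emph{Step 1: continuation in the sample size.} The integrals \eqref{jdef} make sense for complex $z$. By \eqref{bound}, the function
\[
z\mapsto j_{z,k+1}(f\otimes q^zh_D)\,v_k(z)-j_{z,k+1}(\pi^{\otimes k}\otimes q^zh_D)\,j_{z,k}(f)
\]
is bounded and holomorphic on $\operatorname{Re}z>1$. By (E$^*$) and \eqref{events}, applied to $f$ and to $\pi^{\otimes k}$, it vanishes at all large $M\in\MM$. A bounded holomorphic function on this half-plane that vanishes on a set of integers with divergent reciprocal sum is identically zero. This is the Blaschke condition, used as in the proof of the M\"untz--Sz\'asz theorem \cite[Theorems 15.23 and 15.26]{Rudin}. Hence, for real $z>1$, there are constants $g_k(z,D)$ with
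\begin{equation}\label{star}
j_{z,k+1}(f\otimes q^zh_D)=g_k(z,D)\,j_{z,k}(f).
\end{equation}
If $v_k=0$, both sides vanish and we take $g_k=0$. Since $\mathcal F_k$ determines measures, \eqref{star} holds for every measurable $f\ge0$ on $E^k$.

\emph{Step 2: from the mean to the probability of no new dish.} Write $g_k(z)$ for the constant when $h_D=\pi$. Iterating \eqref{star} gives
\[
j_{z,k+p}\big(f\otimes(q^z\pi)^{\otimes p}\big)=g_k(z)\cdots g_{k+p-1}(z)\,j_{z,k}(f).
\]
Let $z\geq2$ and $0\le f\le\pi^{\otimes k}$. Expanding $T(n)=\prod_n(1-\pi)$ and using \eqref{iterate}, we get
\[
j_{z+1,k}(f)=\sum_{p\ge0}\frac{(-1)^p}{p!}\,j_{z,k+p}\big(f\otimes(q^z\pi)^{\otimes p}\big).
\]
Fubini's theorem applies because $\prod_n(1+\pi)\le1/T(n)$, so that the series of absolute values is at most $j_{z-1,k}(f)\le k!$. Thus $j_{z+1,k}$ is a constant multiple of $j_{z,k}$. Whenever $v_k>0$ it follows that
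\begin{equation}\label{proportional}
j_{M,k}=\frac{v_k(M)}{v_k(2)}\,j_{2,k}\qquad\text{for all integers }M\ge2.
\end{equation}

\emph{Step 3: product form.} Suppose $v_{k+1}>0$, and put $\lambda_k=j_{2,k+1}(\pi^{\otimes k}\otimes\cdot)/v_k(2)$. This is a measure on $E$ with $0<\lambda_k(\pi)<\infty$. By \eqref{star} and \eqref{proportional}, for $0\le f\le\pi^{\otimes k}$,
\begin{equation}\label{tensor}
j_{2,k+1}(f\otimes h)=j_{2,k}(f)\,\lambda_k(h)
\end{equation}
whenever $h=q^Mh_D$ with $M\ge2$. Here the constant was identified by taking $f=\pi^{\otimes k}$. These $h$ are the members of $\mathcal F_1$ multiplied by $q^2>0$, so they determine measures. Therefore $j_{2,k+1}=j_{2,k}\otimes\lambda_k$, and by induction
\[
j_{2,k+1}=v_0(2)\,\lambda_0\otimes\dots\otimes\lambda_k .
\]
This measure is symmetric. Integrating all but one coordinate against $\pi$ shows that each $\lambda_i$ is proportional to $\nu:=\lambda_0$. With \eqref{proportional}, we conclude that $j_{M,k}=V_{M,k}\nu^{\otimes k}$ for all $M\ge2$ and $k\ge0$, with some constants $V_{M,k}\geq0$.

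\emph{Step 4: the prior.} Let $0\le f\le\pi$ and let $t:E\to[0,1]$ be measurable. Put $t_M=\max(t,q^{M-1})$ and $u_M=qt_M-q^M\geq0$. By \eqref{expand} with $v=q^M$,
\[
\int f(x)\,T(n)\prod\nolimits_nt_M\;C_1(dx,dn)=\sum_{k\ge0}\frac{j_{M,k+1}(f\otimes u_M^{\otimes k})}{k!}
=\nu(f)\sum_{k\geq0}\frac{V_{M,k+1}\,\nu(u_M)^k}{k!}.
\]
Let $M\to\infty$, so that $\prod_nt_M\downarrow\prod_nt$. We find that the finite measure $\int_Ef(x)T(n)C_1(dx,dn)$ on $\cN$ has generating functional $\nu(f)c(t)$, where $c$ does not depend on $f$. Hence $C_1=\nu\otimes C'$ for some measure $C'$. Normalize $\nu$ if it is finite, and apply Lemma \ref{factor} with $Y$ a single point. This proves (i).

\emph{Proof of (ii).} Replace each weight $s$ by $\pi(s)$, replace each score $a$ by $\ind_{\{a\neq0\}}$, and forget the labels. The result is a model with Bernoulli scores on $E=(0,1)$ and with the same $K_M$ and $U_M$. Its data are a function of $\bZ_M$, so it inherits (E) or (P). In this model the scores are identifying and (E) coincides with (E$^*$), so (i) settles the case of (E).

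Now assume (P) in this model, and let $v_k>0$ and $f\in\mathcal F_k$. By \eqref{events}, the function
\[
j_{z+1,k}(f)\,v_k(z)-v_k(z+1)\,j_{z,k}(f)
\]
vanishes at all large $M\in\MM$. As in Step 1 it vanishes identically, and this gives \eqref{proportional}. A second continuation, from the integers $M\geq2$, gives $j_{z,k}(f)=v_k(z)j_{2,k}(f)/v_k(2)$ for all $z>1$ and $0\le f\le\pi^{\otimes k}$. Differentiate in $z$. Since $\log(1/T(n))=n(\log(1/q))$, \eqref{iterate} yields
\[
j_{z,k+1}\big(f\otimes q^z\log(1/q)\big)=-\frac{v_k'(z)}{v_k(2)}\,j_{2,k}(f).
\]
Together with \eqref{proportional} for $k+1$, this proves \eqref{tensor} for $h=q^M\log(1/q)$, $M\geq2$. These functions are bounded by $\pi$. They determine the measures on $(0,1)$ that integrate $\pi$, again by uniqueness of moments. Steps 3 and 4 now apply unchanged.

\emph{Proof of (iii).} By (ii) and the measurability of $\pi^{-1}$, the process of weights is mixed. Independent marking preserves this property.
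\end{proof}

\subsection{Poisson, gamma and binomial priors}

\begin{cor}\label{poisson}
Under the hypotheses of Theorem \ref{predictive}(iii):
\begin{enumerate}
\item[(i)] $N$ is a Poisson random measure if and only if $\EE[U_M|\bZ_M]$ is nonrandom for each $M\in\MM$, and also if and only if $\PP(U_M=0|\bZ_M)$ is nonrandom for each $M\in\MM$.
\item[(ii)] $\EE[U_M|\bZ_M]$ is an affine function of $K_M$ for each $M\in\MM$ if and only if $N$ is Poisson, or is $\PRM(\gamma\nu)$ with $\gamma$ gamma distributed, or consists of a binomial (possibly constant) number of iid points.
\end{enumerate}
Under the hypotheses of Theorem \ref{predictive}(i), $N$ is Poisson if and only if $\EE[U_M(D)|\bZ_M]$ is nonrandom for all $D$ and all $M\in\MM$.
\end{cor}

\begin{proof}
The listed priors are those for which $\psi(t)$ is $e^{-ct}$, $(1+ct)^{-\theta}$ or $(1-ct)^m$. They have the stated properties by \eqref{rule}. Conversely, each of the properties makes $N$ mixed, by Theorem \ref{predictive}.

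Suppose the mean is affine. Fix $M\in\MM$ and put $p_k=\PP(K_M=k)=V_{M,k}\phi_M^k/k!$. By \eqref{rule}, these satisfy the Katz recursion $(k+1)p_{k+1}=(a+bk)p_k$ for all $k$, with $a>0$. So $K_M$ is Poisson if $b=0$, negative binomial if $b>0$, and binomial if $b<0$. Its generating function is $y\mapsto\psi(\phi_M(1-y))$. By analyticity, $\psi$ has the corresponding one of the three forms. In the third case $N(E)\le m$, so $N$ is mixed binomial and $H$ has generating function $(1-c+cy)^m$. A nonrandom mean corresponds to $b=0$.

Suppose instead that $\PP(U_M=0|\bZ_M)=c_M$ for $M\in\MM$. Then $\psi^{(k)}(\phi_{M+1})=c_M\psi^{(k)}(\phi_M)$ for all $k$. With $\epsilon_M=\phi_{M+1}-\phi_M>0$, analyticity gives $\psi(t+\epsilon_M)=c_M\psi(t)$ on $(0,\nu(E)-\epsilon_M)$. So $(\log\psi)'$ has period $\epsilon_M$. If $\nu(E)=\infty$ this function is monotone, since Laplace transforms are log-convex. If $\nu(E)=1$ it is continuous and $\epsilon_M\to0$. Either way it is constant, and $\psi(t)=e^{-ct}$.
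\end{proof}

\subsection{The hypotheses are sharp}

\begin{prop}\label{sharp}
\begin{enumerate}
\item[(i)] Let $\pi$ be a bijection onto $(0,1)$ and let $\sum_{M\in\MM}1/M<\infty$. There is a prior with iid labels which is not mixed, and under which $U_M$ is Poisson and independent of $\bZ_M$ for every $M\in\MM$.
\item[(ii)] Suppose $G_A$ is not identifying. There is a prior with iid labels which is not mixed, and under which the point process $U_M(\cdot)$ is Poisson and independent of $\bZ_M$ for every $M\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we find distinct measures $\rho_+$ and $\rho_-$ on $S$, integrating $\pi$, that give the same integrals to a family of functions. In (ii) the family is $\{q^iG_A(D'|\cdot)\}$, and the measures exist by hypothesis.

In (i) the family is $\{\pi q^M:M\in\MM\}$, and we may assume $\MM\neq\emptyset$. By the M\"untz--Sz\'asz theorem \cite[Theorem 15.26]{Rudin}, the functions $1$, $t$, $t^{M+1}$, $t^{M+2}$ ($M\in\MM$) do not span a dense subspace of $C[0,1]$. So a nonzero signed measure $\sigma_0$ annihilates them. Since it annihilates $1$ and $t$, it is not carried by $\{0,1\}$. Thus $\sigma(dt)=t\,\sigma_0(dt)$ is nonzero on $(0,1)$, and $\int_{(0,1)}(1-t)t^M\sigma(dt)=0$ for $M\in\MM$. Transport $\sigma$ to $S$ by $t=q(s)$, and let $\sigma_\pm$ be its positive and negative parts. Take $\rho_\pm=\rho_0+\sigma_\pm$, where $\rho_0$ is any nonzero measure integrating $\pi$.

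Now let $\nu_\pm=\rho_\pm\otimes B_0$ for a probability measure $B_0$, and let $N$ be $\PRM(\nu_+)$ or $\PRM(\nu_-)$ according to a fair coin. Given the coin and $\bZ_M$, the process $U_M(\cdot)$ is Poisson with mean measure $D\mapsto\nu_\pm(q^Mh_D)$. In (i) its total mass does not depend on the coin when $M\in\MM$. In (ii) the whole measure does not depend on the coin. This gives the independence.

Finally, $\nu_+$ and $\nu_-$ are distinct but give the same positive integral to some function, so they are not proportional. Hence $j_{1,2}=c_+\nu_+^{\otimes2}+c_-\nu_-^{\otimes2}$, where $c_\pm>0$, has rank two as a bilinear form. By \eqref{mixedj}, $N$ is not mixed.
\end{proof}

\begin{rem}
Nor can $\pi<1$ be dropped. Adding one atom with $\pi=1$ to a Poisson random measure leaves $U_M(\cdot)$ Poisson and independent of $\bZ_M$ for every $M\geq1$.
\end{rem}

\subsection{Bernoulli, Poisson, negative binomial and multinomial scores}

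For Bernoulli$(s)$, Poisson$(bs)$ and negative binomial$(r,s)$ scores, $\pi(s)$ is $s$, $1-e^{-bs}$ and $1-(1-s)^r$ respectively. Each is a bijection onto $(0,1)$, and within each family the laws have the same null sets. So Theorem \ref{converse} holds with label kernels. Moreover, with iid labels, (E) or (P) characterizes the mixed priors exactly when $\sum_{M\in\MM}1/M=\infty$. For instance, the prime sample sizes suffice and the perfect squares do not.

The multinomial model of \cite[Section 5]{James}, with at least two condiments, behaves differently. Here $s=(p_1,\dots,p_d)$, $\pi=\sum_jp_j$, and condiment $j$ is chosen with probability $p_j$. Under the stable-Beta-Dirichlet L\'evy measure of \cite[Section 5.4]{James}, the vector $s/\pi$ is Dirichlet$(\gamma_1,\dots,\gamma_d)$ given $\pi$. Doubling every $\gamma_j$ changes the measure but preserves all the integrals of $q^ip_j$, so these scores are not identifying. An even mixture of the two priors is neither Poisson nor mixed, yet it generates new dishes by exactly the same rule as either component.

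\section{Marginal distributions of product form}

It remains to consider the product form of the marginal law. We work in the setting of \cite{BFRT}, where no prior is given. A feature allocation of $[M]=\{1,\dots,M\}$ is a finite list $(I_1,\dots,I_k)$ of nonempty subsets, in uniformly random order. A sequence of laws is consistent if deleting customer $M+1$, and any set that becomes empty, turns the law for $M+1$ into the law for $M$. We exclude the allocation that is always empty, and consider laws of the form
\begin{equation}\label{efpf}
\PP(I_1,\dots,I_k)=\frac{V_{M,k}}{k!}\prod_{\ell=1}^kW_{M,|I_\ell|}
\end{equation}
with nonnegative weights. Replacing $(V_{M,k},W_{M,m})$ by $(c_M^{-k}V_{M,k},c_MW_{M,m})$ does not change the law.

\begin{prop}\label{product}
Up to this rescaling, the consistent laws of the form \eqref{efpf} are exactly those with
\[
W_{M,m}=\int_{[0,1]}s^{m-1}(1-s)^{M-m}\Lambda(ds),\qquad V_{M,k}=(-1)^k\psi^{(k)}(\phi_M).
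\]
Here $\Lambda$ is a probability measure on $[0,1]$, and $\phi_M=\sum_{i<M}\int(1-s)^i\Lambda(ds)$, the sum starting at $i=0$, increases to a limit $\phi_\infty$. If $\phi_\infty=\infty$, then $\psi(t)=\EE e^{-\gamma t}$ for a random variable $\gamma\ge0$. If $\phi_\infty<\infty$, then $\psi(t)=\EE(1-t/\phi_\infty)^H$ for a random integer $H\ge0$.
\end{prop}

\begin{proof}
Suppose the laws are consistent. By exchangeability $\PP(K_M\geq1)>0$ for all $M$, so we can rescale to have $\sum_{I\ni1}W_{M,|I|}=1$. Put $\phi_M=\sum_{I\neq\emptyset}W_{M,|I|}$. Then \eqref{efpf} says that $\PP(K_M=k)=V_{M,k}\phi_M^k/k!$ and that, given $K_M$, the sets are iid with law $W_{M,|I|}/\phi_M$.

When customer $M+1$ is deleted, the sets survive independently. Given their number, the survivors are iid with law proportional to $W_{M+1,|I|}+W_{M+1,|I|+1}$. Consistency and the normalization therefore give
\begin{equation}\label{recursion}
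W_{M,m}=W_{M+1,m}+W_{M+1,m+1},\qquad K_M\,|\,K_{M+1}\sim\mathrm{Binomial}(K_{M+1},\phi_M/\phi_{M+1}).
\end{equation}
Since $W_{1,1}=1$, Hausdorff's moment theorem \cite[Chapter VII]{Feller} turns the first relation into the stated formula for $W$. The formula for $\phi_M$ follows by summing over $I$.

By the second relation, $\psi(t)=\EE(1-t/\phi_M)^{K_M}$, $0\le t\le\phi_M$, does not depend on $M$. It satisfies $\psi(0+)=1$ and $V_{M,k}=(-1)^k\psi^{(k)}(\phi_M)$, with left derivatives if $\phi_M=\phi_\infty$. If $\phi_\infty=\infty$, then $\psi$ is completely monotone on $(0,\infty)$, and so is a Laplace transform by Bernstein's theorem \cite[Chapter XIII]{Feller}. If $\phi_\infty<\infty$, realize $(K_M)$ as an increasing sequence with limit $H$. Bounded convergence gives $\psi(t)=\EE(1-t/\phi_\infty)^H$ for $0<t<\phi_\infty$, and $\psi(0+)=1$ forces $H<\infty$.

Conversely, given $\Lambda$ and $\psi$, let $K_M$ be conditionally Poisson$(\gamma\phi_M)$ or Binomial$(H,\phi_M/\phi_\infty)$, and draw that many iid sets with law $W_{M,|I|}/\phi_M$. This yields \eqref{efpf}. The weights and the laws of the $K_M$ are related as in \eqref{recursion}, so the laws are consistent.
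\end{proof}

\begin{rem}
The models of \cite{BFRT} correspond to $\Lambda=\mathrm{Beta}(1-\alpha,\theta+\alpha)$. Atoms of $\Lambda$ at $0$ and at $1$ produce dishes taken by exactly one customer and by every customer. Without them, the laws in Proposition \ref{product} are the Bernoulli marginals of the mixed priors whose weight measure is proportional to $s^{-1}\Lambda(ds)$. The use of Hausdorff's theorem follows Pitman's classification of $\Lambda$-coalescents \cite{Pitman}, and the treatment of $K_M$ is the classical thinning characterization of mixed Poisson laws; see \cite{Kallenberg}.
\end{rem}

\section{Consequences for modelling}

Theorems \ref{posterior} and \ref{converse} show what can be changed in a Poisson prior without losing its posterior decomposition. The base measure may be given any admissible law, and the jump distributions are then unaffected. Nothing more is possible: the decomposition forces the data to inform the unseen dishes only through the tags of the seen ones.

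Theorem \ref{predictive} gives a similar limit for prediction. With the standard univariate scores and iid labels, suppose the point forecast of the number of new dishes uses only $M$ and $K$. Then the prior is mixed, and the entire posterior of the unseen dishes uses only $M$ and $K$ as well. A prior that learns anything about unseen dishes from the observed frequencies must therefore use those frequencies in this simplest forecast, at all sample sizes outside a set with convergent reciprocal sum.

\end{document}
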